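# A short proof of the $1/\sqrt n$ rate for join-the-shortest-queue in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that, in the Halfin–Whitt regime, the stationary law of the join-the-shortest-queue system with $n$ servers and finite buffers is within $C/\sqrt n$ of its diffusion limit. We give a short, self-contained proof. The hardest step of the original is the bound on the first differences of the solution of the Poisson equation. Here that bound follows from the maximum principle and an explicit pair of quadratic polynomials. No coupling, hitting-time estimate or fluid model is used. The resulting constant does not depend on the buffer size, and infinite buffers are allowed.

## 1. Introduction

Fix $\beta>0$. For an integer $n>\beta^2$ put
$$\delta=n^{-1/2},\qquad \lambda=1-\beta\delta,\qquad \Lambda=n\lambda .$$
There are $n$ unit-rate exponential servers, each with a buffer of size $b\in\{1,2,\dots,\infty\}$. Customers arrive in a Poisson stream of rate $\Lambda$ and join a shortest queue. They are lost if all buffers are full.

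Let $q_k$ be the number of servers with at least $k$ customers, so that $q_0=n$ and $q_k=0$ for $k>b+1$. For $1\le k\le b+1$,
$$q_k\to q_k+1\ \text{ at rate }\Lambda\mathbf 1\{q_{k-1}=n>q_k\},\qquad q_k\to q_k-1\ \text{ at rate }q_k-q_{k+1}.\tag{1}$$
Let $Q$ have the stationary law, and put
$$X=\big(\delta(n-Q_1),\ \delta Q_2,\ \delta Q_3,\dots\big).$$
For $b=\infty$ the stationary law exists by Foster's criterion, since the sum of the squared queue lengths has drift at most $2n-2(1-\lambda)\sum_{k\ge1}q_k$.

The diffusion limit is the process in $\mathbb R_+^2$ given by
$$dY_1=\sqrt2\,dB+(\beta-Y_1-Y_2)\,dt+dU,\qquad dY_2=-Y_2\,dt+dU.\tag{2}$$
Here $B$ is a Brownian motion, and $U$ is continuous, nondecreasing, and increases only when $Y_1=0$. This process has a unique stationary law [2, 5]. Let $Y=(Y_1,Y_2)$ have that law. We identify $(x,y)$ with $(x,y,0,0,\dots)$.

**Theorem.** *There is a constant $C(\beta)$ with the following property. Let $n>\beta^2$ and $1\le b\le\infty$. Suppose that $|h(z)-h(z')|\le\|z-z'\|_1$ and that the second partial derivatives of $(x,y)\mapsto h(x,y)$ are bounded by $1$ in absolute value. Then*
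$$|\mathbb Eh(X)-\mathbb Eh(Y)|\le C(\beta)/\sqrt n .$$

### Previous results

Eschenfeldt and Gamarnik [1] proved convergence to (2) on finite time intervals. Braverman [2] proved convergence of the stationary laws, and Banerjee and Mukherjee [5] obtained tail bounds for $Y$. You [6] recently extended the stationary convergence, without a rate, to a wide class of routing policies.

The rate is due to Braverman [4, Theorem 1]. For $b<\infty$, he proved the bound $C(b,\beta)/\sqrt n$ for all $h:\mathbb R^{b+1}\to\mathbb R$ whose first and second partial derivatives are bounded by $1$. The theorem above contains that statement. I know of no other proof of it.

### What is new

The main contribution is the proof. The table compares it with the arXiv version of [4].

| Step | In [4] | Here |
|---|---|---|
| First differences | A coupling, repeated coupling attempts, the fluid Lyapunov function of [2], two gambler's-ruin comparisons (§3.1, Appendix B) | A quadratic supersolution (Lemma 3) |
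| Higher differences | Couplings of two and of four systems, hitting times (§3.2) | One comparison lemma, used three times (Lemmas 4, 5) |
| Lattice to continuum | The degree-7 interpolation theorem of [3] and an interchange formula (Appendix A) | A moving average (§4) |
| Moments of $Y$ | Quoted from [5] | Proved directly (Lemma 1) |

We solve the Poisson equation only for $b=1$ and use that solution for every $b$. This is why the constant is uniform in $b$ and why $b=\infty$ is covered. Both facts appear to be new. Our difference bounds carry cruder polynomial weights than those of [4], which is harmless because $Y$ has all moments.

Apart from textbook tools, the only fact we take from the literature is the existence of $Y$, which is needed to state the theorem.

### Ideas taken from earlier work

Solving the Poisson equation of the chain rather than that of the diffusion is Braverman's prelimit version of Stein's method [3]. From [4] we keep three devices: encoding reflection by an extra column of lattice points, isolating the diagonal difference on the boundary, and reading some higher differences off the Poisson equation. The regulator identity in Lemma 1 is also used there.

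Cancelling the $Q_3$ term by flow balance, as in Lemma 2, comes from [2]. Our Lyapunov functions in Lemmas 1 and 2 have the form $e^{\theta y}g(x)$, which Pang and You [7] use for a version of (2) with stable noise. Discrete maximum principles, barriers and B-splines are classical.

## 2. Moment bounds

Throughout, $C$ denotes a constant that depends only on $\beta$ and may change from line to line. Put
$$\varepsilon=\frac{\beta}{4+\beta^2},\qquad\text{so that}\qquad \varepsilon\le\frac\beta4,\quad \varepsilon\le\frac14,\quad \varepsilon\beta\le1 .$$

### The diffusion

Write $LF=F_{xx}+(\beta-x-y)F_x-yF_y$.

**Lemma 1.** *All moments of $Y$ are finite. If $F\in C^2(\mathbb R^2)$ has compact support and $|(F_x+F_y)(0,y)|\le\eta(1+y)^p$ for $y\ge0$, where $p\ge0$, then*
$$|\mathbb E\,LF(Y)|\le\eta\,\mathbb E(1+Y_2)^{p+1}.$$

*Proof.* Let $Y(t)$ be the stationary solution of (2). Put $V=y-x+\varepsilon x^2/2$ and $\Psi=e^{\varepsilon V}$. Then $\Psi_x+\Psi_y=0$ at $x=0$, and on $\mathbb R_+^2$
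$$\frac{L\Psi}{\varepsilon\Psi}=x-\beta+\varepsilon+\varepsilon x(\beta-x-y)+\varepsilon(1-\varepsilon x)^2\le-\frac\beta2+x\Big(2-\frac\varepsilon2(x+y)\Big).$$
The right side is at most $-\beta/2$ when $x+y\ge4/\varepsilon$. Hence $L\Psi\le C-c\Psi$ with $c=\varepsilon\beta/2$. Itô's formula, localization and Fatou's lemma give
$$\mathbb E[\Psi(Y(t))\mid Y(0)]\le e^{-ct}\Psi(Y(0))+C/c .$$
By stationarity and Jensen's inequality, $\mathbb E[\Psi(Y)\wedge M]\le\mathbb E[(e^{-ct}\Psi(Y)+C/c)\wedge M]$. Letting $t\to\infty$ and then $M\to\infty$ gives $\mathbb E\Psi(Y)\le C/c$. Since $V\ge x+y-2/\varepsilon$, all moments are finite.

The chain rule for $(1+Y_2)^{p+1}$ and Itô's formula for $F$ now give, by stationarity,
$$\mathbb E\int_0^1(1+Y_2)^p\,dU=\mathbb E\,Y_2(1+Y_2)^p,\qquad \mathbb E\,LF(Y)=-\mathbb E\int_0^1(F_x+F_y)(0,Y_2)\,dU .$$
The second claim follows. ∎

### The chain

The rates in (1) are bounded, so every bounded function has zero mean drift in stationarity. For the function $q_l$, where $1\le l\le b+1$, this says
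$$\mathbb E[Q_l-Q_{l+1}]=\Lambda\,\mathbb P(Q_{l-1}=n>Q_l).$$
Summing over $l>k$ gives
$$\mathbb EQ_{k+1}\le\Lambda\,\mathbb P(Q_k=n)\le\lambda\,\mathbb EQ_k,\qquad k\ge0.\tag{3}$$
Summing over $l=1,2$ gives $\mathbb EQ_1\ge\Lambda\,\mathbb P(Q_2<n)\ge\Lambda-\mathbb EQ_2$, that is,
$$\mathbb EX_1\le\beta+\mathbb EX_2.\tag{4}$$

By (3), $\mathbb E\|X\|_1\le\sqrt n+n/\beta$ for every $b$. Any finite set of values of $n$ can therefore be absorbed into $C(\beta)$. From now on we assume
$$\delta\le\beta/4\qquad\text{and}\qquad(\beta+1)\delta\le1/5 .$$
In particular $n\ge25$ and $\lambda\ge1/2$.

**Lattice notation.** At a lattice point $(i,j)$ we write $x=\delta i$ and $y=\delta j$. Let
$$T_m=\{(i,j)\in\mathbb Z_+^2:\ i+j\le m\},\qquad \overline T_m=T_m\cup\{(-1,j):0\le j\le m\}.$$
Let $\Delta_1,\Delta_2$ be the forward differences in $i$ and $j$. For $\phi$ on $\overline T_m$, define on $T_m$
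$$\begin{aligned}G_m\phi(i,j)={}&\Lambda[\phi(i-1,j)-\phi(i,j)]+(m-i-j)[\phi(i+1,j)-\phi(i,j)]\\&+j[\phi(i,j-1)-\phi(i,j)].\end{aligned}$$
Terms with coefficient zero are always omitted, so only values on $\overline T_m$ occur. The coefficients are nonnegative. This gives the *maximum principle*: if the maximum of $\phi$ over $\overline T_m$ is attained at a point of $T_m$, then $G_m\phi\le0$ there.

Put $(I,J)=(n-Q_1,Q_2)\in T_n$, and suppose that
$$\phi(-1,j)=\phi(0,j+1)\qquad(0\le j<n).\tag{5}$$
By (1), the drift of $\phi(n-q_1,q_2)$ is then $G_n\phi$, with two corrections. Arrivals do not move the pair when $j=n$, and $j$ decreases at rate $j-q_3$ rather than $j$. Hence
$$\mathbb E\,G_n\phi(I,J)=\Lambda\,\mathbb P(J=n)\,[\phi(-1,n)-\phi(0,n)]-\mathbb E\big[Q_3\,\Delta_2\phi(I,J-1)\big].\tag{6}$$

**Lemma 2.** *For every $b$, we have $\mathbb E(X_1+X_2)\le C$ and $\sum_{k\ge3}\mathbb EQ_k\le C/n$.*

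*Proof.* Let $r=\lambda^{1/4}$ and $W(i,j)=r^{-j}(1+r^{2i+1})$. Then $W(-1,j)=W(0,j+1)$ for all $j$. Also $\Delta_2W=(r^{-1}-1)W\le\Delta_2W(0,n)$ on $T_n$. So (6) and (3) give
$$\mathbb E\,G_nW(I,J)\ge\Delta_2W(0,n)\,\big[\Lambda\,\mathbb P(J=n)-\mathbb EQ_3\big]\ge0 .$$
Put $t=r^{2i+2}$. Since $\Lambda=nr^4$, direct substitution gives
$$\begin{aligned}r^jG_nW&=-n(1-r^2)^2r^{2i+1}+i(1-r^2)r^{2i+1}-j(1-r)(1-t)\\&\le-\frac{\beta^2}{4}\,t+\Big(1-\frac{\beta y}{4}\Big)(1-t).\end{aligned}$$
The inequality uses $1-r^2\ge\beta\delta/2$, $\ 1-r\ge\beta\delta/4$, and $1-t=(1-r^2)\sum_{k=0}^ir^{2k}\ge i(1-r^2)r^{2i+1}$.

Thus $r^jG_nW\le1$ everywhere, and $r^jG_nW\le-\beta^2/4$ when $y\ge\beta+4/\beta$. Since $e^{\beta y/4}\le r^{-j}\le e^{\beta y/2}$, we get $G_nW\le C-\frac{\beta^2}4e^{\beta y/4}$. Therefore $\mathbb Ee^{\beta X_2/4}\le C$. With (4) this proves the first claim. By (3) and Markov's inequality,
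$$\sum_{k\ge3}\mathbb EQ_k\le\frac{\Lambda\,\mathbb P(Q_2=n)}{1-\lambda}\le Cn^{3/2}e^{-\beta\sqrt n/4}\le\frac Cn.\qquad∎$$

## 3. The Poisson equation

Subtract a constant so that $h(0)=0$, and put $H(i,j)=h(\delta i,\delta j)$. Then
$$|H|\le x+y,\qquad|\Delta_kH|\le\delta,\qquad|\Delta_k\Delta_lH|\le\delta^2 .$$
Let $\bar h$ be the value of $\mathbb EH(I,J)$ in the system with $b=1$. By Lemma 2, $|\bar h|\le C$.

That system is an irreducible chain on the finite set $T_n$, so the centered function $\bar h-H$ lies in the range of its generator. In our notation, there is a function $f$ on $\overline T_n$ with $f(0,0)=0$ and
$$G_nf=\bar h-H\ \text{ on }T_n,\qquad f(-1,j)=f\big(0,\min(j+1,n)\big).\tag{7}$$

We estimate the differences of $f$ by differencing this equation. Let $D\phi(i,j)=\phi(i+1,j+1)-\phi(i,j)$. Then
$$\begin{aligned}\Delta_1G_m\phi&=(G_{m-1}-1)\Delta_1\phi&&\text{on }T_{m-1},\\ \Delta_2G_m\phi&=(G_{m-1}-1)\Delta_2\phi-\Delta_1\phi&&\text{on }T_{m-1},\\ DG_m\phi&=(G_{m-2}-1)D\phi-\Delta_1\phi&&\text{on }T_{m-2}.\end{aligned}\tag{8}$$
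To check (8), apply the product rule to each term of $G_m\phi$.

- The $\Lambda$ term commutes with all differences.
- The term $(m-i-j)\Delta_1\phi$ lowers $m$ as shown and leaves the remainders $-\Delta_1\phi$, $-\Delta_1\phi$, $-2\Delta_1\phi$, respectively.
- The term $-j\Delta_2\phi(i,j-1)$ leaves the remainders $0$, $-\Delta_2\phi(i,j)$, $-\Delta_2\phi(i+1,j)$.

For the third identity, note also that $\Delta_1\phi(i,j)+\Delta_2\phi(i+1,j)=D\phi(i,j)$.

### First differences

The next lemma is the heart of the proof.

**Lemma 3.** *On $T_{n-1}$ we have $|\Delta_1f|+|\Delta_2f|\le C\delta(1+x^2+y)$.*

*Proof.* Write $G=G_{n-1}$, $u=-\Delta_1f$ and $v=\Delta_2f$. By (7) and (8),
$$|(G-1)u|\le\delta,\qquad|(G-1)v+u|\le\delta\qquad\text{on }T_{n-1}.\tag{9}$$
On the column $i=-1$, (7) gives
$$u(-1,j)=v(0,j),\qquad v(-1,j)=\begin{cases}v(0,j+1),&j<n-1,\\0,&j=n-1.\end{cases}\tag{10}$$
We compare $(u,v)$ with the polynomials
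$$\bar v=\frac8\varepsilon+y-x+\frac\varepsilon2\,x(x+\delta),\qquad\bar u=\bar v-x .$$
They satisfy
$$\bar u(-1,j)\ge\bar v(0,j),\qquad\bar v(-1,j)=\bar v(0,j+1)>0.\tag{11}$$
Since $8/\varepsilon+\varepsilon x^2/2\ge4x$, we have $\bar u\ge2x+y$ on $T_{n-1}$, and $\bar v\ge\bar u>0$ there.

Now $Gx=\beta-\delta-x-y$ and $Gy=-y$. Also
$$G\,\frac{x(x+\delta)}2=\delta^2\big[-\Lambda i+(n-1-i-j)(i+1)\big]\le1+\beta x-x^2\le1+\frac{\beta^2}4=\frac{\beta}{4\varepsilon}.$$
As $\delta\le\beta/4$, it follows that $G\bar v\le x-\beta/2$ and $G\bar u\le2x+y-\beta/2$. Therefore
$$(G-1)\bar u\le-\beta/2,\qquad(G-1)\bar v+\bar u\le-\beta/2\qquad\text{on }T_{n-1}.\tag{12}$$

Let $\kappa$ be the least number such that $|u|\le\kappa\bar u$ and $|v|\le\kappa\bar v$ on $T_{n-1}$. By (10) and (11), these inequalities hold on all of $\overline T_{n-1}$. After changing the sign of $(u,v)$ if necessary, there is a point of $T_{n-1}$ at which $u=\kappa\bar u$ or $v=\kappa\bar v$. At that point the maximum principle, (9) and (12) give, respectively,
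$$-\delta\le(G-1)u\le\kappa(G-1)\bar u\le-\kappa\beta/2$$
or
$$-\delta\le(G-1)v+u\le\kappa\big[(G-1)\bar v+\bar u\big]\le-\kappa\beta/2 .$$
In both cases $\kappa\le2\delta/\beta$. ∎

The choice of $\bar u,\bar v$ has a simple explanation. The system (9)–(10) follows one extra customer, who is either in service ($u$) or waiting ($v$). The centered population $y-x$ has drift about $x-\beta$. The unwanted term $x$ is cancelled by the drop $\bar v-\bar u=x$ when the waiting customer enters service, which happens at rate one. A customer in service leaves at rate one, and the constant and quadratic terms make that drop large enough.

### Higher differences

We write $\phi=O(\delta^k)$ on a set if $|\phi|\le C\delta^k(1+|x|+y)^p$ there, for some absolute constant $p$. Such bounds are preserved by bounded lattice shifts and by multiplication by $x$ or $y$.

**Lemma 4.** *Let $m\le n$ and $c\ge1$. Let $\phi$ be a function on $\overline T_m$ with $(G_m-c)\phi=O(\delta^k)$ on $T_m$.*

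*(a) If $\phi(-1,\cdot)=O(\delta^k)$, then $\phi=O(\delta^k)$ on $T_m$.*

*(b) If $\phi(-1,\cdot)=0$, then $\phi(0,\cdot)=O(\delta^{k+1})$.*

*Proof.* After dividing by $C\delta^k$, we may take the bounds in the hypotheses to be $(1+|x|+y)^p$ with $p\ge2$. Define
$$R\psi(i,j)=\Lambda[\psi(i-1,j)-\psi(i,j)]+n[\psi(i+1,j)-\psi(i,j)].$$
Call $\psi$ a *barrier* if it is nonnegative and nondecreasing in $i$ and in $j$, and satisfies
$$\psi(-1,\cdot)\ge|\phi(-1,\cdot)|,\qquad(R-1)\psi\le-(1+x+y)^p\ \text{ on }T_m .$$
For a barrier we have $(G_m-c)\psi\le(R-1)\psi$, so $(G_m-c)(\pm\phi-\psi)\ge0$ on $T_m$. By the maximum principle, $\pm\phi-\psi$ cannot have a positive maximum. Hence $|\phi|\le\psi$.

(a) Let $w=(K+x+y)^p$. If $K=K(\beta,p)\ge2$ is large enough, Taylor's formula gives
$$Rw\le\beta p(K+x+y)^{p-1}+p^2(K+1+x+y)^{p-2}\le w/2 .$$
So $2w$ is a barrier.

(b) Let $\rho=1-(\beta+1)\delta$. Then
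$$R\rho^i=\frac{n(1-\rho)(\lambda-\rho)}{\rho}\,\rho^i=\frac{\beta+1}\rho\,\rho^i\ge\rho^i .$$
So $\psi(i,j)=2\big[w(i,j)-\rho^{i+1}w(-1,j)\big]$ is a barrier. It is nondecreasing in $j$ because $\Delta_2w(i,j)\ge\Delta_2w(-1,j)\ge0$. Finally,
$$\psi(0,j)=2\Delta_1w(-1,j)+2(\beta+1)\delta\,w(-1,j)=O(\delta).\qquad∎$$

**Lemma 5.** *For $k,l\in\{1,2\}$,*
$$Df(0,j)=O(\delta^2)\ \ (j\le n-2),\qquad\Delta_k\Delta_lf=O(\delta^2)\ \text{ on }T_{n-4},\qquad\Delta_k\Delta_1^2f=O(\delta^3)\ \text{ on }\overline T_{n-5}.$$

*Proof.* On $T_{m-1}$ we can write
$$G_m\phi(i,j)=\Lambda\,\Delta_1^2\phi(i-1,j)+(m-\Lambda-i-j)\,\Delta_1\phi(i,j)-j\,\Delta_2\phi(i,j-1).\tag{13}$$
For $m=n$ or $m=n-1$, the last two coefficients are $O(\delta^{-1})$, while $\Lambda\ge\delta^{-2}/2$.

*Step 1.* Take $\phi=f$ and $m=n$ in (13). Since $G_nf=O(1)$, Lemma 3 gives $\Delta_1^2f=O(\delta^2)$ on $T_{n-2}$.

*Step 2.* Let $g=Df$, so that $g(i,j)=\Delta_1f(i,j+1)+\Delta_2f(i,j)$. By (7), (8) and Lemma 3,
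$$g(-1,\cdot)=0,\qquad(G_{n-2}-1)g=\Delta_1f-DH=O(\delta)\ \text{ on }T_{n-2}.\tag{14}$$
Lemma 4(b) gives $g(0,\cdot)=O(\delta^2)$.

*Step 3.* Apply $\Delta_1$ to the equation in (14). By (8), on $T_{n-3}$,
$$(G_{n-3}-2)\Delta_1g=\Delta_1^2f-\Delta_1DH=O(\delta^2).$$
Also $\Delta_1g(-1,\cdot)=g(0,\cdot)=O(\delta^2)$. By Lemma 4(a), $\Delta_1g=O(\delta^2)$. Hence, on $T_{n-3}$,
$$\Delta_1\Delta_2f(i,j)=\Delta_1g(i,j)-\Delta_1^2f(i,j+1)=O(\delta^2).$$

*Step 4.* Apply $\Delta_2$ instead. On $T_{n-3}$,
$$(G_{n-3}-2)\Delta_2g=\Delta_1g+\Delta_1\Delta_2f-\Delta_2DH=O(\delta^2).$$
Also $\Delta_2g(-1,\cdot)=0$. By Lemma 4(a), $\Delta_2g=O(\delta^2)$. Hence, on $T_{n-4}$,
$$\Delta_2^2f(i,j)=\Delta_2g(i,j)-\Delta_1\Delta_2f(i,j+1)=O(\delta^2).$$

*Step 5.* Take $\phi=\Delta_kf$ and $m=n-1$ in (13), at a point $(i,j)\in T_{n-4}$. The left side is $O(\delta)$ by (9) and Lemma 3. The last two terms are $O(\delta)$ by Steps 1, 3 and 4. So $\Delta_1^2\Delta_kf(i-1,j)=O(\delta^3)$. ∎

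## 4. Proof of the theorem

We show that $\mathbb Eh(X)$ and $\mathbb Eh(Y)$ are both within $C\delta$ of $\bar h$.

### The chain, for any $b$

Taking $\phi=f$ in (6) gives
$$\mathbb EH(I,J)-\bar h=\mathbb E[Q_3\,\Delta_2f(I,J-1)].$$
Lemma 3 gives $|\Delta_2f|\le C\sqrt n$ on $T_{n-1}$. By the Lipschitz property of $h$ and Lemma 2,
$$|\mathbb Eh(X)-\bar h|\le\delta\sum_{k\ge3}\mathbb EQ_k+C\sqrt n\;\mathbb EQ_3\le C\delta.\tag{15}$$

### The diffusion

Now let $(x,y)$ range over $\mathbb R^2$, and put $(i,j)=(\lfloor x/\delta\rfloor,\lfloor y/\delta\rfloor)$. Let $\tilde f(x,y)=f(i,j)$ if $(i,j)\in T_n$, and let $\tilde f(x,y)=0$ otherwise. We smooth this step function by averaging three times in each coordinate:
$$F=A_1^3A_2^3\tilde f,\qquad A_k\phi(z)=\int_0^1\phi(z+s\delta e_k)\,ds .$$
The function $A_1A_2\tilde f$ is continuous. For continuous $\phi$ we have $\partial_kA_k\phi=\delta^{-1}\Delta_k\phi$, where $\Delta_k$ acts on functions on $\mathbb R^2$ with step $\delta$. So $F$ is $C^2$ with compact support, and for $a_1+a_2\le2$
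$$\partial_x^{a_1}\partial_y^{a_2}F=\delta^{-a_1-a_2}\,A_1^{3-a_1}A_2^{3-a_2}\,\Delta_1^{a_1}\Delta_2^{a_2}\tilde f.\tag{16}$$
We claim that, for all $x,y\ge0$,
$$LF(x,y)=\bar h-h(x,y)+O(\delta),\qquad(F_x+F_y)(0,y)=O(\delta).\tag{17}$$

*Case $x+y\le\sqrt n/2$.* By (16), each derivative of $F$ of order at most two at $(x,y)$ is a weighted average of the corresponding difference quotients of $f$. These are taken at the points $(i+l_1,j+l_2)$ with $0\le l_1,l_2\le3$. All these points lie in $T_{n-5}$, because $n/2+6\le n-5$.

By Lemmas 3 and 5, the quotients $\delta^{-1}\Delta_1f$, $\delta^{-1}\Delta_2f$ and $\delta^{-2}\Delta_1^2f$ are $O(1)$, and they change by $O(\delta)$ between neighboring lattice points. So $F_x,F_y,F_{xx}$ are $O(1)$, and
$$\begin{aligned}F_x&=\delta^{-1}\Delta_1f(i,j)+O(\delta),\\F_y&=\delta^{-1}\Delta_2f\big(i,(j-1)^+\big)+O(\delta),\\F_{xx}&=\delta^{-2}\Delta_1^2f(i-1,j)+O(\delta).\end{aligned}$$
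Substituting in (13) with $m=n$, and using (7), gives
$$\bar h-H(i,j)=\lambda F_{xx}+(\beta-\delta i-\delta j)F_x-\delta j\,F_y+O(\delta)=LF+O(\delta).$$
Also $|H(i,j)-h(x,y)|\le2\delta$, which gives the first part of (17). At $x=0$, Lemma 5 gives
$$F_x+F_y=\delta^{-1}\big[\Delta_1f(0,j+1)+\Delta_2f(0,j)\big]+O(\delta)=\delta^{-1}Df(0,j)+O(\delta)=O(\delta).$$

*Case $x+y>\sqrt n/2$.* Summing the bound of Lemma 3 along a monotone lattice path from $(0,0)$ shows that $\tilde f=O(1)$. By (16), the first and second derivatives of $F$ are $O(\delta^{-2})$. So $LF+h-\bar h$ and $F_x+F_y$ are $O(\delta^{-2})$. In this region $\delta^{-2}\le8\delta(x+y)^3$, so both are $O(\delta)$. This proves (17).

Lemma 1 and (17) now give, for some absolute constant $p$,
$$|\mathbb Eh(Y)-\bar h|\le|\mathbb E\,LF(Y)|+C\delta\,\mathbb E(1+Y_1+Y_2)^p\le C\delta .$$
Together with (15), this proves the theorem. ∎
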